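\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Res}{Res}
\begin{document}

\begin{center}
{\Large\bf Local Gauge Independent Lagrangian Reduction\\[2mm]
of Constrained Field Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A lagrangian field theory with irreducible gauge symmetry is shown to admit
a local unconstrained form, to all orders about a background, if and only if
the background has no Killing parameters. With two or more degrees of freedom
this form is canonical. No gauge is fixed and no differential equation is
integrated. In particular vacuum general relativity, near generic points of a
background without symmetries, is a local hamiltonian theory of two canonical
pairs.
\end{abstract}
\newpage

The physical content of a gauge theory is carried by its unconstrained
canonical variables, and it is useful to reach them without choosing a gauge.
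In mechanics this is achieved by a Levi-Civita transformation \cite{1} or by
the Darboux theorem \cite{2}. Banerjee \cite{3} proposed to work with the
lagrangian alone. The multiplier is eliminated through its constraint, and the
fields are then polarised so that the redundant variable $\beta$ drops out.
He carried this out for the Proca model and for electrodynamics, using
inverses of spatial differential operators, and suggested a perturbative
treatment of nonabelian theories. The general lagrangian reduction of
\cite{4} concerns finitely many degrees of freedom, while the recent algebraic
methods of \cite{5} count the degrees of freedom of linear field equations
with constant coefficients. More is known for particular models. Yang-Mills
theory, notably for $SU(2)$, has exact unconstrained hamiltonians, both local
\cite{6} and nonlocal \cite{7}. In gravity the classical reduction \cite{8}
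inverts elliptic operators, and a local one is obtained by adding reference
matter \cite{9}. For the vacuum theory there are local invariants \cite{10},
as well as potentials and solution operators for the linearised constraints
\cite{11}. These do not supply a complete set of independent local canonical
pairs.

Here the reduction is established for field theories of any derivative order,
to all orders of perturbation theory, and with differential operators only.
The gauge algebra may be nonabelian or open, and the constraints need not be
found or classified. There is exactly one obstruction, namely a gauge
parameter that leaves the background unchanged. That $\beta$ can be isolated
on a background without symmetries is familiar from the unitary gauge and from
curvature coordinates \cite{10}. The new point is that the constraints can
then be solved locally as well, and that the remaining fields can be arranged
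into local canonical pairs. To my knowledge this has not been shown before,
either in general or for linearised vacuum gravity. Arbitrary lagrangians are
treated first, and first order systems with a prescribed time afterwards.
Examples and gauge fixing are discussed at the end.

Consider $n$ real commuting fields on an open subset of $\mathbb R^{1+d}$,
$d\ge1$. Write them as a smooth solution of the field equations plus a
fluctuation $g\phi$. After subtracting the background value and dividing by
$g^2$, the lagrangian is a formal series,
\begin{equation}
{\cal L}\simeq \tfrac12\,\phi\cdot H\phi+g{\cal L}_3+g^2{\cal L}_4+\cdots
\label{L}
\end{equation}
where $\simeq$ is equality up to a divergence. Each ${\cal L}_k$ is a
homogeneous polynomial of degree $k$ in $\phi$ and its derivatives, with
smooth coefficients. The matrix differential operator $H$ equals its formal
adjoint $H^*$. Let (\ref{L}) be invariant under gauge transformations with
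$m\geq0$ parameters,
\begin{equation}
\delta\phi=G(\phi)\,\epsilon,\qquad G=G_0+gG_1(\phi)+\cdots \label{G}
\end{equation}
where $G_k$ is a differential operator of degree $k$ in $\phi$. The generators
are assumed to be complete and irreducible in the linearised theory. This
means that a column $X$ of differential operators satisfies $HX=0$ exactly
when $X=G_0Y$, and that $Y$ is then unique. A {\it Killing parameter} at a
point $x_0$ is a nonzero formal power series solution of $G_0\epsilon=0$
at $x_0$.

Since coefficients will have to be divided by one another, some points must be
avoided. Take the countable ring generated over $\mathbb Q$ by the
coordinates, the coefficients in (\ref{L}) and (\ref{G}), and all their
derivatives. Call $x_0$ {\it regular} if every element of this ring that
vanishes at $x_0$ vanishes near $x_0$. The other points lie on the boundaries
of countably many closed sets, so regular points are dense by Baire's theorem.
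At a regular point the quotients of the germs of these functions form a
differential field $K$ of smooth germs. Evaluation at $x_0$ is injective on
$K$. Any countable set of smooth functions may be added to the generators, at
the price of moving $x_0$ slightly, so no generality is lost by working
over $K$. Put
\begin{equation}
D=K[\partial_0,\partial_1,\dots,\partial_d],\qquad
R=K[\partial_1,\dots,\partial_d]
\end{equation}
for the rings of all differential operators and of the spatial ones. The
assumption on $G_0$ refers to columns over $D$. Two standard facts about these
rings will be used \cite{12}. They are noetherian domains, and so have skew
fields of fractions. Also their finitely generated projective modules are
stably free, that is, become free when a free module of finite rank is added.
Unless stated otherwise, modules are right modules of columns, on which
matrices act from the left.

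A {\it local transformation} is a substitution
$\phi=U\phi'+gF_2(\phi')+g^2F_3(\phi')+\cdots$. Here $U$ is an invertible
matrix over $D$ and $F_k$ is a homogeneous differential polynomial of degree
$k$ over $K$. Its inverse has the same form. Fields $y$ are {\it auxiliary} if
they occur only in a term $\frac12y\cdot Ny$ with $N=N^*$ invertible over $D$,
so that their equation is $y=0$. A {\it local reduction} is a local
transformation, performed after adding auxiliary fields if necessary, to
variables $(z,y,\beta)$ in which
\begin{equation}
{\cal L}\simeq\tfrac12\,z\cdot J\dot z-h(z)+\tfrac12\,y\cdot Ny \label{red}
\end{equation}
Here $J=-J^*$ is invertible over $R$, the density $h=h_2+gh_3+\cdots$ contains
only spatial derivatives, and $\beta$ is absent. The result is the following.

\medskip\noindent
{\it A local reduction exists at a regular point $x_0$ if and only if there is
no Killing parameter at $x_0$. It then exists for every time
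$t=\tau_\mu x^\mu$ with rational $\tau$ outside a proper algebraic set, and it
holds to all orders in $g$ on one neighbourhood of $x_0$. The number of fields
$z$ is even, say $2r$. If $r\ge2$ they can be chosen to be canonical pairs, so
that the reduced lagrangian is
\begin{equation}
{\cal L}_{\rm red}=\sum_{I=1}^r p_I\dot q^I-h(q,p) \label{can}
\end{equation}
For a canonical lagrangian with $s$ pairs and $m$ independent first class
constraints, where $s-m\ge2$, the given time can be retained and $r=s-m$.}
\medskip

Three algebraic statements are needed. The first is a variant of Stafford's
two generator theorem \cite{13}, and is close to the cyclicity theorem proved
recently for Weyl algebras \cite{14}. With coefficients in a field it has a
short proof, based on Gromov's idea that generic underdetermined operators
have differential inverses \cite{15}. Let $S$ stand for $R$ or $D$.

\medskip\noindent
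(i) {\it If $a,a'\in S$ are nonzero and $Sa+Sb+Sc=S$, there is a polynomial
$f(x)$ with rational coefficients such that $Sa+S(b+a'fc)=S$.}
\medskip

Let $\nu$ be the number of derivations in $S$. First let $f$ be a differential
indeterminate, and extend $K$ and $S$ to $K'$ and $S'$ by adjoining it.
Suppose that the left module $S'/(S'a+S'(b+a'fc))$ is nonzero. The fraction
field of its symmetric algebra over $K'$ is a differential field in which the
class of $1$ is an element $u\ne0$ with
\begin{equation}
au=0,\qquad a'v=-bu,\qquad v=f\cdot(cu) \label{uv}
\end{equation}
If $cu=0$ then $au=bu=cu=0$, which forces $u=0$. Hence $f=v/(cu)$. The
operators of order at most $k$ form a space of dimension $\binom{k+\nu}{\nu}$
over $K$. Among them the left multiples of a fixed nonzero operator have
codimension $O(k^{\nu-1})$. By the first two equations of (\ref{uv}), the
derivatives of $u$ and $v$ of order at most $k$ therefore span a space of
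dimension $O(k^{\nu-1})$ over $K$. So the derivatives of $f$ of order at most
$k$ lie in a field of transcendence degree $O(k^{\nu-1})$ over $K$. This is
absurd, since $\binom{k+\nu}{\nu}$ of them are algebraically independent.
There is thus an identity $r_1a+r_2(b+a'fc)=1$ in $S'$. Its coefficients have
a common denominator $\Delta(f)$, a nonzero differential polynomial over $K$.
The jets at $x_0$ of rational polynomials are dense among all jets, so one of
them has $\Delta(f)\neq0$ at $x_0$. Substituting it proves (i).

\medskip\noindent
(ii) {\it A left invertible $l\times k$ matrix over $S$ with $l-k\ge2$ consists
of $k$ columns of an invertible matrix. Consequently a stably free module of
rank at least two is free.}
\medskip

This is Stafford's theorem on stably free modules \cite{13}, and it follows
quickly from (i). Take a left invertible column $(a_1,\dots,a_l)$ with
$l\geq3$, ordered so that $a_1\neq0$. Write $1=r_1a_1+r_2a_2+c$, where $c$ is
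a left combination of $a_3,\dots,a_l$. By (i), row operations replace $a_2$ by
$a_2+fc$ so that the first two entries generate $S$. Further row operations
make the third entry $1$ and the others $0$. Induction on $k$ gives the first
assertion. The second follows on applying it to the inclusion of $S^k$ in
$M\oplus S^k\cong S^l$.

The third statement will produce the canonical pairs. On $R^{2s}$ introduce
the skew-hermitian form
\begin{equation}
\langle u,v\rangle=u^*\Omega v,\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\end{equation}
A basis with Gram matrix $\Omega$ is called a Darboux basis.

\medskip\noindent
(iii) {\it Let $\gamma$ be a left invertible $2s\times k$ matrix over $R$, with
$\gamma^*\Omega\gamma=0$ and $s-k\ge2$. Then $\gamma=TEU$, where $T$ and $U$
are invertible over $R$, $T^*\Omega T=\Omega$, and $E$ consists of the first
$k$ columns of the unit matrix.}
\medskip

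This is a cancellation property of the kind studied in hermitian $K$-theory
\cite{16}. The bound $s-k\geq2$ matters, because it includes four dimensional
gravity. Note first that if $\langle v,v\rangle=0$ and $\langle v,v'\rangle=1$,
then $v'+\frac12v\langle v',v'\rangle$ is isotropic. Together with $v$ it
spans a hyperbolic plane, that is, a submodule with a Darboux basis of two
vectors. Such a plane is an orthogonal direct summand, with complement
isometric to $v^\perp/vR$.

Let $k=1$ and $\gamma=v$, so that $s\ge3$. Choose a standard basis vector $e$
with $\langle v,e\rangle\neq0$. Over the skew field of fractions, take the
standard isotropic subspace of dimension $s$ containing $e$. Its intersection
with $v^\perp$ has dimension $s-1\ge2$. Choose independent vectors
$\ell_1,\ell_2$ in this intersection and clear their denominators. They are
orthogonal to the nondegenerate plane spanned by $v$ and $e$, so
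$v,e,\ell_1,\ell_2$ are independent. Clearing denominators again, there are
rows $\rho_1,\rho_2$ over $R$ with
\begin{equation}
\rho_iv=\rho_ie=0,\qquad \rho_i\ell_j=\delta_{ij}a_i,\qquad a_i\ne0
\end{equation}
By (i) with $b=0$ and $c=1$, there is an identity $r_1a_1+r_2a_2f=1$. The
isotropic vector $\ell=\ell_1+\ell_2f$ and the row $\rho=r_1\rho_1+r_2\rho_2$
then satisfy $\rho\ell=1$. Write $\rho=\langle u,\cdot\,\rangle$. The vectors
$u$ and $\ell$ span a hyperbolic plane $\cal H$ orthogonal to both $v$ and $e$.
Each of $v,e$ is left invertible, so it has a partner with which it pairs to
$1$, and the partner may be projected into ${\cal H}^\perp$. Hence
\begin{equation}
{\cal H}^\perp={\cal H}_v\perp{\cal P}_v={\cal H}_e\perp{\cal P}_e
\end{equation}
where ${\cal H}_v$ and ${\cal H}_e$ are hyperbolic planes through $v$ and $e$.
All hyperbolic planes are isometric, so
\begin{equation}
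{\cal H}_v^\perp={\cal H}\perp{\cal P}_v\cong{\cal H}^\perp
\cong{\cal H}\perp{\cal P}_e={\cal H}_e^\perp\cong e^\perp/eR
\end{equation}
The last module has a Darboux basis. Thus $v$ is the first vector of a Darboux
basis of $R^{2s}$, which is the assertion for $k=1$. For $k>1$ apply this to
the first column $v$. Each other column is a multiple of $v$ plus a vector in
${\cal H}_v^\perp\cong R^{2s-2}$. These vectors again form a left invertible
isotropic matrix, and induction proves (iii) with a triangular $U$.

Return now to the lagrangian. The absence of Killing parameters is equivalent
to the existence of a left inverse of $G_0$ over $D$. A left inverse obviously
excludes them. If there is none, the left module of rows
$D^{1\times m}/D^{1\times n}G_0$ is nonzero and has a nonzero $K$-linear
functional $\omega$. With $e_j$ the unit rows, define a power series by
\begin{equation}
\partial^\alpha\epsilon_j(x_0)=\omega(\partial^\alpha e_j)(x_0)
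\end{equation}
It is nonzero because evaluation is injective on $K$. Every Taylor coefficient
of $G_0\epsilon$ vanishes, since $\omega$ annihilates $D^{1\times n}G_0$.

The necessity of the condition follows at once. The operator in the quadratic
part of (\ref{red}) has no kernel on columns over $D$ in the $z$ and $y$
directions, because $J$ and $N$ are invertible. The columns of the linear
transformation $U$ that belong to $\beta$ therefore form a basis of the kernel
of the original operator. They form a left invertible matrix. Since $G_0$ is
another basis of the same kernel, it is left invertible too.

For sufficiency the quadratic part of (\ref{L}) is reduced first. Adding
auxiliary fields, one may suppose $n-m\geq2$. By (ii) there is an invertible
$U$ whose last $m$ columns are $G_0$. The corresponding new fields are the
variables $\beta$. They are shifted by the linearised gauge transformations and
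are absent from $U^*HU$. The remaining block has zero kernel, by completeness
of $G_0$. Until the interactions are restored, $H$ and $n$ will denote this
block and its size.

A nondegenerate hermitian matrix over a skew field of characteristic zero can
be diagonalised. Clearing denominators, one obtains a square matrix $X$ over
$D$, in general not invertible over $D$, with
\begin{equation}
H_1=X^*HX={\rm diag}(\eta_1,\dots,\eta_n),\qquad \eta_i=\eta_i^*\neq0
\label{diag}
\end{equation}
A self-adjoint scalar operator has even order, say $2k_i$. Choose a rational
covector $\tau$ at which none of the principal symbols of the $\eta_i$
vanishes at $x_0$, and take linear coordinates with $x^0=\tau_\mu x^\mu$. This
is the only restriction on the time. Now $\eta_i=a_i\partial_0^{2k_i}+\cdots$
with $0\neq a_i\in K$, where the omitted terms have lower order in
$\partial_0$.

Let $\Psi$ be the ring of formal series $\sum_{k\le k_0}b_k\partial_0^k$ with
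$b_k\in R$. It is only a tool, and no negative power will survive in the
result. Each series splits as $b=b_++b_-$, where $b_+\in D$ and $b_-$ contains
the negative powers. This splitting commutes with taking adjoints and with
multiplication by $R$ on either side. The residue $\Res b=b_{-1}$ is
$R$-linear on both sides, and $\Res b^*=-(\Res b)^*$. The matrix $H_1$ is
invertible over $\Psi$. Since $\Psi$ lies in a skew field, a one sided inverse
of a square matrix is two sided. Hence $X$, $X^*$ and $H$ are invertible over
$\Psi$ as well.

For any $n\times n$ matrix $F$ over $D$ that is invertible over $\Psi$, regard
$M(F)=D^n/FD^n$ as an $R$-module. The map
\begin{equation}
u\mapsto F(F^{-1}u)_-=u-F(F^{-1}u)_+
\end{equation}
is an $R$-linear projector of $D^n$ with kernel $FD^n$. Its image consists of
columns of lower order in $\partial_0$ than $F$. So $M(F)$ is a finitely
generated projective $R$-module. If $F=F^*$, it carries the skew-hermitian
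form
\begin{equation}
\langle u,v\rangle_F=\Res\,(u^*F^{-1}v) \label{pb}
\end{equation}
The elements of $M(H)$ are the local linear observables $u^*\phi$ modulo the
field equations, and (\ref{pb}) is an algebraic version of their Peierls
bracket \cite{17}.

The module $M(\eta_i)$ has the basis $1,\partial_0,\dots,\partial_0^{2k_i-1}$.
The bracket of $\partial_0^j$ with $\partial_0^l$ is zero for $j+l<2k_i-1$,
and is $\pm1/a_i$ for $j+l=2k_i-1$. The first $k_i$ basis vectors therefore
span an isotropic submodule, and they pair with the last $k_i$ through an
invertible matrix. Make this matrix the identity by changing the last $k_i$
vectors, and then make these isotropic by adding combinations of the first.
This gives a Darboux basis, as in Ostrogradsky's construction. Hence $M(H_1)$
has a Darboux basis.

The physical module $M(H)$ is a reduction of $M(H_1)$. Indeed, consider the
submodules
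\begin{equation}
{\cal I}=X^*HD^n/H_1D^n\ \subset\ {\cal I}'=X^*D^n/H_1D^n\ \subset\ M(H_1)
\end{equation}
From (\ref{diag}),
\begin{equation}
\langle v,X^*Hu\rangle_{H_1}=\Res\,(v^*X^{-1}u),\qquad
\langle X^*u,X^*v\rangle_{H_1}=\langle u,v\rangle_H \label{two}
\end{equation}
The first expression vanishes for all $u\in D^n$ exactly when $v^*X^{-1}$ has
no negative powers, that is, when $v\in X^*D^n$. So ${\cal I}'={\cal I}^\perp$.
The second identity shows that $M(H)$ is isometric to
${\cal I}^\perp/{\cal I}$. Both ${\cal I}'/{\cal I}\cong M(H)$ and
$M(H_1)/{\cal I}'\cong M(X^*)$ are projective. Hence $\cal I$ is a direct
summand of $M(H_1)$, and it is stably free. Adjoin hyperbolic planes to
$M(H_1)$, and adjoin one isotropic basis vector of each to $\cal I$. This does
not alter ${\cal I}^\perp/{\cal I}$, and with enough planes $\cal I$ becomes
free. Then ${\cal I}=\gamma R^k\subset R^{2s}$, where $\gamma$ is left
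invertible and isotropic.

Put $r=s-k$ and choose $\gamma'$ with $\gamma^*\Omega\gamma'=1$. The columns of
$\gamma$ and $\gamma'$ have an invertible Gram matrix, and their orthogonal
complement is isometric to ${\cal I}^\perp/{\cal I}$. Thus $M(H)$ is stably
free of rank $2r$, and its form is nonsingular. It is zero if $r=0$, and it is
free by (ii) otherwise. If $r\ge2$ it has a Darboux basis by (iii).

This information must now be turned into a transformation of the lagrangian
off shell. The following step is modelled on the stable equivalence of
presentations of a linking form \cite{16}. Let the columns of a matrix $Z$
represent a basis of $M(H)$, chosen to be a Darboux basis if $r\geq2$.
Expanding $Z\partial_0$ in this basis gives
\begin{equation}
Z\Lambda=HY,\qquad \Lambda=\partial_0-A
\end{equation}
with $A$ over $R$ and $Y$ over $D$. Division by $\Lambda$ gives
$Z^*Y=Q\Lambda+\Pi$, with $Q$ over $D$ and $\Pi$ over $R$. Therefore
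\begin{equation}
H^{-1}Z=Y\Lambda^{-1},\qquad Z^*H^{-1}Z=Q+\Pi\Lambda^{-1} \label{split}
\end{equation}
Taking the residue shows that $\Pi$ is the Gram matrix of the basis, so that
$J=\Pi^{-1}$ is a skew-adjoint matrix over $R$. The two terms in the last
expression of (\ref{split}) are separately self-adjoint. Hence $Q=Q^*$, and
\begin{equation}
H_{\rm red}=\Lambda J=J\partial_0+(\mbox{a matrix over }R)
\end{equation}
is self-adjoint. Its inverse is $\Pi\Lambda^{-1}$, and block inversion over
$\Psi$ gives
\begin{equation}
N=\begin{pmatrix}H&Z\\Z^*&Q\end{pmatrix},\qquad
N^{-1}=\begin{pmatrix}W&YJ\\(YJ)^*&-H_{\rm red}\end{pmatrix},\qquad
W=H^{-1}-YJZ^*H^{-1} \label{N}
\end{equation}
By (\ref{split}), $WH=1-YJZ^*$ and $WZ=-YJQ$ are differential operators. The
columns of $H$ and $Z$ together generate $D^n$, so $W$ is a differential
operator too. Thus $N$ is invertible over $D$.

Add auxiliary fields $\lambda,\mu$, each with $2r$ components, through the term
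$\lambda\cdot\mu$. Make the two invertible changes of variables
\begin{equation}
z=Z^*\phi+\tfrac12Q\lambda-\mu,\qquad
y=\binom{\phi}{\lambda}-N^{-1}\binom{0}{z}
\end{equation}
Then (\ref{N}) gives
\begin{equation}
\tfrac12\,\phi\cdot H\phi+\lambda\cdot\mu
\simeq\tfrac12\binom{\phi}{\lambda}\cdot N\binom{\phi}{\lambda}-\lambda\cdot z
\simeq\tfrac12\,z\cdot H_{\rm red}z+\tfrac12\,y\cdot Ny \label{quad}
\end{equation}
which has the form (\ref{red}). For a Darboux basis $J=-\Omega$, and with
$z=(q,p)$ one has $\frac12z\cdot J\dot z\simeq p\cdot\dot q$. The quadratic
theory is therefore reduced.

The interactions are dealt with in two steps. Write $u=(z,y)$. At lowest order
the gauge transformations are invertible shifts of $\beta$ alone. The $\beta$
block of $G$ is thus invertible as a series in $g$, and a redefinition of the
parameters brings (\ref{G}) to the form
\begin{equation}
\delta\beta=\epsilon,\qquad \delta u=g\,\Gamma(u,\beta)\,\epsilon
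\end{equation}
with $\Gamma$ a series of differential operators. For $0\le\sigma\le1$ solve
\begin{equation}
\frac{du_\sigma}{d\sigma}=g\,\Gamma(u_\sigma,\sigma\beta)\,\beta,\qquad u_0=u
\end{equation}
by iteration. Every order in $g$ is a polynomial in $\sigma$ and a differential
polynomial in $u$ and $\beta$. So $(u,\beta)\mapsto(u_1,\beta)$ is a local
transformation. The tangent to the path $(u_\sigma,\sigma\beta)$ is a gauge
transformation with parameter $\beta$, and hence
\begin{equation}
{\cal L}(u_1,\beta)\simeq{\cal L}(u,0)
\end{equation}
This removes $\beta$ to all orders. Closure of the gauge algebra has not been
used.

It remains to remove $y$ and the time derivatives from the vertices, which is
done by the usual perturbative redefinitions \cite{18}. Let
${\cal E}=(H_{\rm red}z,Ny)$ be the left sides of the free equations. Since $N$
and $J$ are invertible, $y$ and $\dot z$ are local linear expressions in
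$\cal E$ and the spatial derivatives of $z$. Repeated substitution and
integration by parts give, for a vertex of degree $k\ge3$,
\begin{equation}
{\cal L}_k\simeq-h_k(z)+F_{k-1}(u)\cdot{\cal E}
\end{equation}
where $h_k$ contains no time derivatives and $F_{k-1}$ has degree $k-1$. The
substitution $u\to u-g^{k-2}F_{k-1}(u)$ cancels the last term, and otherwise
affects only higher orders. Perform it successively for $k=3,4,\dots$. Each
order changes finitely often, and the result is (\ref{red}). Only finitely many
functions were inverted, all in the reduction of the quadratic part. One
neighbourhood of $x_0$ therefore serves for all orders. This proves the result
for a general lagrangian.

The fields $z$ are gauge invariant on shell. Their variation is linear in
$\epsilon$ and obeys the linearised reduced equations. If it did not vanish,
its lowest nonzero order in $g$ would be annihilated by $H_{\rm red}$. This is
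impossible, since $J$ is invertible and the term with the highest time
derivative of $\epsilon$ could not cancel.

Consider next a first order system in canonical form, with a prescribed time.
Let it have $s$ canonical pairs, a spatially local hamiltonian, and $m$
spatially local first class constraints with local structure functions,
imposed by multipliers. Such a lagrangian has the standard gauge invariance
\cite{19}. If $w$ and $\lambda$ are the fluctuations of the canonical variables
and the multipliers, its quadratic part and $G_0$ are
\begin{gather}
{\cal L}_2=-\tfrac12\,w\cdot\Omega\dot w-\tfrac12\,w\cdot Bw-\lambda\cdot Cw
\label{fo}\\
\delta w=\Omega C^*\epsilon,\qquad \delta\lambda=(\partial_0+V)\epsilon
\end{gather}
where $B=B^*$, $C$ and $V$ are matrices over $R$. Gauge invariance reads
\begin{equation}
C\Omega C^*=0,\qquad (\partial_0-B\Omega)C^*=C^*(\partial_0+V) \label{fc}
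\end{equation}
Independence of the constraints means that the columns of $C^*$ are independent
over $R$.

The assumption made on $G_0$ is then satisfied. Suppose that a column
$(w,\lambda)$ of operators solves the linear field equations. Subtracting a
column $G_0Y$, one may suppose that $\lambda$ contains no $\partial_0$. The
equation $(\Omega\partial_0+B)w=-C^*\lambda$ then forces $w=0$, by comparing
orders in $\partial_0$, and so $\lambda=0$. The column $Y$ is unique because
$\partial_0+V$ has no kernel on columns of operators.

If there is no Killing parameter, there is an identity
$X_1C^*+X_2(\partial_0+V)=1$ over $D$. By the second equation of (\ref{fc}),
all powers of $\partial_0$ in $X_1$ can be moved into the second term.
Comparing orders then gives $X_2=0$, so $C^*$ has a left inverse over $R$. For
$s-m\ge2$, statement (iii) applies to $\gamma=\Omega C^*$. The canonical
transformation $w=Tw'$, with $w'=(\beta,q,P,p)$, gives
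\begin{equation}
Cw=U^*P,\qquad \delta\beta=U\epsilon,\qquad \delta q=\delta P=\delta p=0
\end{equation}
This is a local Levi-Civita transformation. The time dependence of $T$ only
alters the hamiltonian. All terms of (\ref{fo}) that contain $P$ can be absorbed
in an invertible redefinition of the multipliers, after which
\begin{equation}
{\cal L}_2\simeq p\cdot\dot q-h_2(q,p,\beta)+\lambda'\cdot P
\end{equation}
Gauge invariance at $P=0$ shows that $\beta$ may be dropped from $h_2$, and
then $\delta\lambda'=0$. The pair $y=(\lambda',P)$ is auxiliary. The
interactions are treated exactly as before, and (\ref{can}) follows with
$r=s-m$. The proof is complete.

The simplest illustration is a theory without gauge freedom, $m=0$, where there
can be no obstruction. For the Proca model this agrees with \cite{3}, where
$(\partial^2-{\rm mass}^2)^{-1}$ occurs in the intermediate lagrangian but
disappears from the hamiltonian. A local unconstrained form is now seen to
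exist for every theory with nondegenerate $H$, however complicated its second
class constraints or its higher derivatives may be. The Maxwell theory is the
opposite case. A constant $\epsilon$ is a Killing parameter of every
background, so the nonlocality found in \cite{3} cannot be avoided by any
choice of polarisation. A charged scalar with a nonvanishing background removes
this obstruction.

For Yang-Mills theory with a compact semisimple algebra $\mathfrak g$ and
$d\geq2$, one has $G_0\epsilon=\nabla_\mu\epsilon$, the background covariant
derivative, and
\begin{equation}
[\nabla_\mu,\nabla_\nu]\epsilon=[F_{\mu\nu},\epsilon]
\end{equation}
If no nonzero element of $\mathfrak g$ commutes with all the
$F_{\mu\nu}(x_0)$, this equation is solved algebraically for $\epsilon$ and
gives the left inverse. The theory then has the local form (\ref{can}), in the
usual time, with $r=(d-1)\dim\mathfrak g$. Such backgrounds exist for every
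$\mathfrak g$. It suffices to take a spatially homogeneous solution with
$A_0=0$ and $A_i(0)=0$, for which $\dot A_1(0)$ and $\dot A_2(0)$ generate
$\mathfrak g$. This gives the nonabelian reduction envisaged in \cite{3}, to all
orders and in local form. The expansion must, however, be made about an
irreducible background. About $A=0$ no local reduction exists.

The most interesting case is vacuum general relativity, with or without a
cosmological constant. For any spacelike foliation its canonical lagrangian
\cite{8} differs from the Einstein-Hilbert one by a divergence and a
nondegenerate algebraic square in the shifted momenta. An algebraic
redefinition makes these momenta auxiliary in the above sense. In four
dimensions $s=6$ and $m=4$. The operator $G_0$ is the Lie derivative of the
background along the vector field whose normal and tangential components are
$\epsilon$. On each slice the solutions of $C^*\epsilon=0$ are the Killing
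initial data \cite{20}. They form a finite dimensional space, so the
constraints are independent. The Killing equation is of finite type, and its
prolongations have constant rank near a regular point. By the Frobenius theorem
its formal solutions there come from actual Killing vectors. The result
therefore takes the following form.

\medskip\noindent
{\it Near a regular point of a smooth four dimensional vacuum solution, and for
any spacelike foliation, general relativity is equivalent to all orders, by a
local transformation and auxiliary fields, to
\begin{equation}
{\cal L}_{\rm red}=p_1\dot q^1+p_2\dot q^2-h(q,p)
\end{equation}
with $h$ spatially local at every order, if and only if the solution has no
Killing vector near that point.}
\medskip

The absence of local Killing vectors is a generic property of vacuum solutions
in the settings studied in \cite{21}. A simple sufficient condition is that
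four curvature scalars $\Theta^a$ have independent gradients. Then
$\delta\Theta^a=\xi^\mu\partial_\mu\Theta^a$ can be solved for the vector field
$\xi$, which exhibits the left inverse. The Minkowski, de Sitter and Kerr
backgrounds, on the other hand, admit no local reduction. The same statement
holds for all $d\geq3$, with $r=(d+1)(d-2)/2$. There is no conflict with
Torre's theorem on local observables \cite{22}, which concerns conserved
functionals of the full theory built from the canonical variables alone. The
fields $q,p$ are evolving quantities, defined perturbatively with coefficients
that depend on the background and on position.

The effect of gauge fixing can now be read off. Let $\chi$ be an $m\times n$
matrix over $D$ such that $\chi G_0$ is invertible, for instance a left inverse
of $G_0$. In the final variables, the condition $\chi\phi=0$ is solved by a
local series $\beta=f(z,y)$. Since $\beta$ is absent from (\ref{red}), every
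such condition may be inserted directly in the lagrangian, and all of them give
the same reduced theory. This agrees with the theorem of \cite{23} on complete
gauge fixing in the action. The temporal and axial conditions discussed in
\cite{3} are not of this type. Separately they give $\chi G_0=\partial_0$ or
$\partial_3$, which is not invertible over $D$, and together they impose two
conditions on one parameter.

The limits of the result should be kept in view. The series in $g$ is formal.
Neither its convergence nor a bound on the number of derivatives that is
uniform in the order has been proved, and in this respect the exact Yang-Mills
hamiltonians of \cite{6} go further. If the interactions of a theory add degrees
of freedom, only its perturbative solutions are described. The reduction holds
near each point of a dense open subset of a region without Killing parameters,
and nothing is claimed about patching these neighbourhoods. Anticommuting
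fields and reducible gauge symmetries have not been treated. For $r=1$ the
local unconstrained form (\ref{red}) has been obtained, but it is left open
whether $J$ can always be made constant. Within these limits the nonlocality of
the reduced space is traced to a single source, the symmetry of the background,
and it disappears when that symmetry is absent.

\end{document}
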